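# Variational Pattern Selection among All Interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal entropy (area) principle for viscous fingers has so far been applied only within one-parameter families of shapes. We solve it over all interfaces. In every wedge narrower than 180° the maximizer is unique and explicit, and the maximizers form an exact solution of Laplacian growth for all times. In a channel the finger of width 1/2 is the unique maximizer, and any long pattern of nearly maximal entropy has width close to 1/2 along most of its length. In wedge, channel and radial geometries, a selected fjord occupies half of the space assigned to it. We also derive the selection law within the self-similar family used earlier, and prove that the fjord opening angle found there tends to zero at long times.

---

Fronts driven by a harmonic field occur in viscous fingering, solidification and electrodeposition. Their equations often admit a continuum of steady or self-similar shapes, while an experiment shows only one. An extremum principle is an attractive way to single out that shape, but its force depends on how many shapes are allowed to compete.

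*Selection with and without surface tension.* Saffman and Taylor observed a finger filling half of a Hele-Shaw channel and found exact fingers of every width [1]. Surface tension was later shown to select 1/2 [2]. The wedge was studied experimentally in [3] and theoretically in [4–6]. Selection without surface tension was proposed in [7] and disputed in [8]. Extremum principles for the steady families were examined in [9].

*The entropy principle.* Building on a stochastic growth model [10], Mineev-Weinstein and Alekseev [11] identified the entropy of a pattern with its area, less a redundant part behind the bases of the fjords. They maximized this quantity over one shape parameter, holding fixed the conformal radius $r$ and a parameter $a<1$ that tends to 1 with time. In a channel they obtained the width 1/2. In a wedge, using an asymptotic family of fingers and $a=1-10^{-7}$, they reproduced the surface tension results of [5] to about 1.5%.

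*What was left open.* It was not known whether these maxima survive when other shapes compete. Two observations in [11] were also left for future work: the wedge selection deteriorates as $a\to1$, and a single value of $a$ serves for all wedge angles.

*Goals of the paper.* We take the principle of [11] as a postulate and solve it without an ansatz in a wedge (Result 1), in a channel (Result 3) and in radial geometry (Result 4). The channel selection becomes a sharp inequality for all shapes. In a wedge, the fingers of [11] are never the maximizers. Result 2 gives the selection law within their family and addresses both observations.

*Borrowed tools.* We use Gronwall's area formula and complete a square, as in the classical inequalities of Bazilevich type [12]. Extremal area problems are known to produce domains with simple Schwarz functions [13], and Loewner chains are a standard tool for Hele-Shaw flows [14]. Logarithmic solutions of the growth equation are also known [15–17], including some in a wedge [18]. What is new here, to our knowledge, is that particular logarithmic solutions are the global maximizers of the entropy, together with the estimates in Results 2 and 3.

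*Entropy of an arbitrary interface.* Consider the wedge $0<\arg z<\theta=\pi\kappa$, with $0<\kappa<1$, and put $n=2/\kappa>2$. An interface is any piecewise smooth simple arc joining the walls, with air on the side of the apex and oil beyond. Let $z(w)$ map the sector $|w|>1$, $0<\arg w<\theta$ conformally onto the oil, taking walls to walls and infinity to infinity. Laplacian growth (LG) at rate $Q$ is the equation

$$\operatorname{Im}(\bar z_t z_\phi)=Q/\theta,\qquad w=e^{i\phi}. \tag{1}$$

Reflection in the walls gives the expansion

$$z=rw+\sum_{k\ge1}u_kw^{-\gamma_k},\qquad \gamma_k=k/\kappa-1>0,$$

with real $u_k$. Integrating $\frac12\operatorname{Im}(\bar z\,dz)$ over an arc $|w|=\text{const}$ and letting its radius decrease to 1, we find the air area

$$\mathcal A=\frac\theta2\Big(r^2-\sum_k\gamma_ku_k^2\Big). \tag{2}$$

The points $w=1/a$ and $w=e^{i\theta}/a$ are mapped to the walls, at distances

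$$B_\pm=r/a+\sum_k(\pm1)^ku_ka^{\gamma_k}$$

from the apex. These are the wall points at which the scaled pressure drop $\log|w|$ equals $\log(1/a)$. We remove a half-sector for each wall and define

$$\mathcal A_0=\mathcal A-\frac\theta4\,(B_+^2+B_-^2). \tag{3}$$

On the family of [11] this is exactly the functional used there. We maximize it at fixed $r$ and $a$ over all interfaces, symmetric or not.

*Maximization over all shapes.* Put

$$v=(a/w)^n,\qquad q=a^{2n},\qquad H(v)=\sum_{j\ge1}\frac{v^j}{nj-1},$$

and define $B>0$ and a map $z_*$ by

$$r=\frac Ba\,\big[a^2+H(q)\big],\qquad z_*(w)=w\Big[r-\frac Ba\,H(v)\Big]. \tag{4}$$

The coefficients of $z_*$ are $u_k^*=-Ba^{\gamma_k}/\gamma_k$ for even $k$ and zero for odd $k$. Substitution gives $B_\pm=B$ for this map.

Now insert $u_k=u_k^*+\delta_k$ into (3). The terms linear in $\delta_k$ are $-\theta\sum\gamma_ku_k^*\delta_k$ from the area and $-\theta B\sum_{k\text{ even}}a^{\gamma_k}\delta_k$ from the half-sectors. They cancel, which leaves the identity

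$$\begin{aligned}\mathcal A_0={}&\frac{\theta r^2}{2}\Big[1-\frac1{a^2+H(q)}\Big]-\frac\theta2\sum_k\gamma_k\delta_k^2\\&-\frac\theta4\big[(B_+-B)^2+(B_--B)^2\big].\end{aligned} \tag{5}$$

So $z_*$ is the unique maximizer, provided that it is univalent. We obtain univalence from the dynamics.

*The maximizers obey the growth equation.* Hold $B$ fixed and let $\tau=\log a$ vary. With a prime denoting $\partial_w$,

$$z_*'=r+\frac Ba\,\frac v{1-v}.$$

For $|w|\ge1$ we have $|v|\le\sqrt q$. Hence $z_*'$ lies in the disc with center and radius

$$c=r+\frac Ba\,\frac q{1-q},\qquad R=\frac Ba\,\frac{\sqrt q}{1-q},$$

and it lies on the boundary of this disc when $|w|=1$. The disc avoids zero, because

$$c-R=r-\frac{Ba^{n-1}}{1+a^n}>B(a-a^{n-1})>0.$$

The identity $nqH'(q)=H(q)+q/(1-q)$, applied to (4), gives $r+r_\tau=2c$. Since $z_*-rw$ depends only on $w/a$,

$$\partial_\tau z_*=r_\tau w-w(z_*'-r)=w\,(2c-z_*'). \tag{6}$$

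On $|w|=1$ it follows that

$$\operatorname{Im}(\partial_\tau\bar z_*\,\partial_\phi z_*)=c^2-|z_*'-c|^2=c^2-R^2>0.$$

The right side does not depend on $\phi$. This is Eq. (1), with time defined by $Qt=\mathcal A$ and $d\mathcal A/d\tau=\theta(c^2-R^2)$. By (2) and (4),

$$Qt=\frac{\theta B^2}{2a^2}\Big(\big[a^2+H(q)\big]^2-H(q)\Big). \tag{7}$$

Thus $t$ increases from $0$ to $\infty$ as $a$ runs from 0 to 1.

*The maximizers are genuine interfaces.* For small $a$, Eq. (4) gives $wz_*'/z_*=1+O(a^{n-2})$ uniformly on the closed sector. Then $\log z_*$, as a function of $\log w$ on a convex half-strip, has a derivative with positive real part and is therefore injective. Also, $\arg z_*$ increases from $0$ to $\theta$ along every arc $|w|=\text{const}$. So $z_*$ is univalent and takes values in the wedge.

For larger $a$, write (6) as $\partial_\tau z_*=wz_*'P$, where $P=2c/z_*'-1$. The function $P$ is bounded, is real on the walls, and satisfies

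$$\operatorname{Re}P\ge(c^2-R^2)/|z_*'|^2>0.$$

The value of $z_*$ is constant along the curves $dw/d\tau=-wP$. Followed backward in $\tau$, these curves have increasing $|w|$ and cannot cross the walls. They therefore define an injective map of the closed sector into itself. Hence $z_*$ at any $a$ is this map followed by $z_*$ at a small value of $a$. It is univalent, it takes values in the wedge, and its interface is smooth because $z_*'\ne0$.

*Shape of the fjord.* Put $w=1+(1-a)\zeta$ and let $a\to1$ at fixed $B$. Since $r$ grows only logarithmically, $dz_*/d\zeta\to B/[n(1+\zeta)]$. Together with $z_*(1/a)=B$, this gives

$$z_*\to B+\frac Bn\log\frac{1+\zeta}2 .$$

The interface $\zeta=i\eta$ becomes parallel to the wall as $\eta\to\infty$, at the distance $\pi B/(2n)=\theta B/4$. The wall is the centerline of the fjord, so the full width is $\theta B/2$. We have proved the following.

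**Result 1.** *For every $0<\theta<\pi$, $r>0$ and $0<a<1$, every interface satisfies*

$$\mathcal A_0\le\frac{\theta r^2}2\Big[1-\frac1{a^2+H(q)}\Big],$$

*with equality only for the map (4). At fixed $B$ these maps form a smooth univalent solution of LG for all $t>0$, starting from the apex. Its fjords have asymptotically parallel walls and width $\theta B/2$, which is half the arc of the wedge at their base.*

The growth equation was not imposed on the competitors, yet the maximizers satisfy it. The map $z_*$ also has its singularities at $|w|=a$, as the fingers of [11] do. The answer is therefore unchanged if the competitors are required to have this property.

*Selection within the self-similar family.* For $0\le\beta\le\kappa\le1/2$, the fingers of [11] are

$$z=rwf(v),\qquad f(v)=(1-v)^\beta\,{}_2F_1(\beta,\beta-\kappa;1-\kappa;v). \tag{8}$$

We have absorbed a factor $1/a$ into $r$. The fjord angle is $\pi\beta$, and the selection parameter is $\lambda=1-\beta/\kappa$. Write $f=1+\sum_{k\ge1}f_kv^k$. By (2) and (3), maximizing $\mathcal A_0$ means minimizing

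$$\varepsilon:=1-\frac{2\mathcal A_0}{\theta r^2}=\sum_{k\ge1}(nk-1)f_k^2q^k+q^{-\kappa/2}f(q)^2. \tag{9}$$

Introduce

$$L=-\log(1-q),\qquad s=2\kappa L\le L,\qquad y=2\beta L\in[0,s].$$

We assume $L\ge1$. All constants in the following estimates are absolute.

The hypergeometric factor in (8) has nonpositive Taylor coefficients after the constant term. For $\beta<\kappa$ it therefore decreases on $[0,1]$ from 1 to the Gauss value

$$\frac{\Gamma(1-\kappa)\Gamma(1-2\beta)}{\Gamma(1-\kappa-\beta)\Gamma(1-\beta)}\ge4^{-\beta}.$$

The inequality holds because the left side decreases in $\kappa$, by log-convexity of $\Gamma$, and equals $4^{-\beta}$ at $\kappa=1/2$. For $\beta=\kappa$ the factor is 1. Thus $f(\xi)=e^{O(\beta)}(1-\xi)^\beta$ on $[0,1]$.

In our variables, the integral equation for $f$ established in [19, Eqs. (31), (43)] reads

$$f(v)=1-\frac{\sin\pi\beta}\pi\int_0^1\frac{v\,\xi^{-\kappa}f(\xi)}{1-v\xi}\,d\xi .$$

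Expanding in $v$ and evaluating a beta integral, we get

$$f_k=-e^{O(\beta)}\frac{\beta\,\Gamma(k-\kappa)}{\Gamma(k+1-\kappa+\beta)}=-e^{O(\beta)}\frac{\beta k^{-\beta}}{k-\kappa}. \tag{10}$$

The corresponding coefficients of $z_*$ decay like $1/k$, so $z_*$ never belongs to the family (8).

By (10), $(nk-1)f_k^2=(2\beta^2/\kappa)\,e^{O(\beta+1/k)}k^{-1-2\beta}$. Split the sum below at $k=e^L$, using $1-q^k\le ke^{-L}$ for smaller $k$ and $1/k\le e^{-L}$ for larger $k$. This gives

$$\sum_kk^{-1-2\beta}q^k=\frac{1-e^{-y}}{2\beta}+O(1).$$

The sum is also at least a quarter of its leading term, since $q^k\ge1/4$ for $k\le e^L$. The last term of (9) equals $e^{-y}[1+O(\beta+\kappa e^{-L})]$. Altogether, with $J(y)=y+(s-y)e^{-y}$ and a constant $c_0>0$,

$$s\varepsilon=J(y)+O\Big(\frac{y^2+se^{-y}(y+se^{-L})}{L}\Big), \tag{11}$$

$$s\varepsilon\ge c_0\,y\,(1-e^{-y}). \tag{12}$$

*Locating the maximum.* The derivative of $J$ vanishes at the root $Y$ of

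$$e^Y+Y=1+s. \tag{13}$$

Since $e^Y\ge1+Y$, we have $Y\le s/2$. It follows that

$$\log(1+s/2)\le Y\le\log(1+s),\qquad se^{-L}\le se^{-Y}\le2Y.$$

Moreover $J'(Y+d)=1-e^{-d}+de^{-Y-d}$, and the last term has the sign of $d$. Integration gives

$$J(Y+d)-J(Y)\ge d-1+e^{-d}. \tag{14}$$

At $y=Y$, Eq. (11) gives $s\varepsilon=J(Y)+O(Y^2/L)=O(Y)$. Let $y=Y+d$ be any minimizer of $\varepsilon$. If $y\ge1$, then (12) gives $y=O(Y)$. If $y<1$, then $y\le\min(1,s)=O(Y)$ as well. Comparing (11) at $y$ and at $Y$, and using (14), we obtain

$$d-1+e^{-d}\le O(Y^2/L)\,(1+e^{-d}).$$

As $L\to\infty$, $Y^2/L\le\log^2(1+L)/L\to0$. This forces $d\to0$, and then $d^2=O(Y^2/L)$.

**Result 2.** *As $L\to\infty$, uniformly in $0<\theta\le\pi/2$, every maximizer of $\mathcal A_0$ within the family (8) satisfies*

$$1-\lambda=\frac{Y(s)}{s}\big[1+O(L^{-1/2})\big],\qquad s=\frac{2\theta L}{\pi}, \tag{15}$$

*where $Y(s)$ solves (13). At fixed $\theta$, the least value of $\varepsilon$ in this family is asymptotic to $(\log s)/s$. The least value over all interfaces is asymptotic to $4/s$.*

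The last two statements follow from $J(Y)=Y+1-e^{-Y}$ and from Result 1 with $H(q)=L/n+O(1)$.

*The two observations revisited.* The function $1-Y/s$ increases from the channel value 1/2 at $s\to0$ to 1 at $s\to\infty$. For $\theta=90^\circ$ and $a=1-10^{-7}$ we have $s=L\approx14.0$ and $Y\approx2.53$. The leading term of (15) then gives $\lambda\approx0.82$, compared with 0.85 in [11].

(i) At fixed $\theta$, the selected fjord angle behaves as

$$\pi\beta\sim\frac{\pi\log L}{2L}\to0 .$$

This proves the loss of selection noticed in [11] and gives its rate. The drift is extremely slow in $1-a$, so the angle can appear to have settled.

(ii) The leading law has no critical value of $a$. It depends on $a$ and $\theta$ only through $s$, and $a$ enters only through $L\simeq\log[\kappa/(4(1-a))]$. One choice of $a$ therefore fixes the whole curve $\lambda(\theta)$, and the curve is insensitive to that choice. Indeed,

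$$\frac{d(1-Y/s)}{d\log s}=\frac Ys-\frac1{1+e^Y},$$

so in the example above a tenfold change in $1-a$ moves $\lambda$ by about 0.02. Likewise, $\pi\beta\simeq\pi Y/(2L)$ depends on $\theta$ only logarithmically at large $s$, which imitates a universal angle. We do not derive the closeness of this curve to the one in [5].

*All shapes in a channel.* Take a channel of width $2\pi$ with periodic sides and oil on the right. Every simple piecewise smooth interface going once around the channel corresponds to a map

$$z=\log w+g_0+\sum_{k\ge1}g_kw^{-k},\qquad|w|>1,$$

with complex $g_k$. With $x=\operatorname{Re}z$, its mean position (the signed air area divided by $2\pi$) is

$$\bar x=\operatorname{Re}g_0-\tfrac12\sum_kk|g_k|^2.$$

To allow several fjords, choose points $0<|a_j|<1$ and shares $\mu_j>0$ of the channel, with $\sum_j\mu_j=1$. Remove one rectangle for each share:

$$\frac{\mathcal A_0}{2\pi}=\bar x-\sum_j\mu_j\operatorname{Re}z(1/\bar a_j).$$

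For one point this extends the channel functional of [11], up to a term $\log a$ that does not depend on the shape. With $m_k=\sum_j\mu_ja_j^k$, completing the square gives

$$\frac{\mathcal A_0}{2\pi}=\sum_j\mu_j\log|a_j|+\sum_k\frac{|m_k|^2}{2k}-\Delta,\qquad\Delta=\frac12\sum_kk\Big|g_k+\frac{m_k}k\Big|^2. \tag{16}$$

The deficit $\Delta$ vanishes only for

$$z_*=\log w+g_0+\sum_j\mu_j\log(1-a_j/w). \tag{17}$$

This map is univalent, because $\operatorname{Re}(wz_*')=\sum_j\mu_j\operatorname{Re}(1-a_j/w)^{-1}>1/2$ on the half-plane $\operatorname{Re}\log w>0$. It is a known exact solution of LG, with fjords of widths $\pi\mu_j$ [16,17]. They fill half of the channel for any number of fjords.

For one point, (17) is Saffman's unsteady finger [15] of relative width 1/2. If all $|a_j|$ equal $a$, then $|m_k|\le a^k$, with equality for $k=1$ only when the points coincide. So a single finger also beats every multi-finger pattern. Rigid walls a distance $\pi$ apart are included by reflection: $a_{1,2}=\pm a$ and $\mu_{1,2}=1/2$ give the centered half-width finger.

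*Nearly maximal entropy forces half width.* Let $b$ be any point in the oil, with $x_b=\operatorname{Re}b$. Let $p=\log|w|$, and take $b$ as the single marked point, so that $|a_1|=e^{-p(b)}$. Equation (16) becomes

$$\bar x-x_b=-\tfrac12\log\big(e^{2p(b)}-1\big)-\Delta. \tag{18}$$

Let $X>x_b$ be the largest abscissa on the interface, and let $\lambda(x)$ be the fraction of the cross-section at $x$ occupied by air. We now bound the departure of $\lambda(x)$ from 1/2 in terms of $\Delta$.

The map $e^z$ turns the air into a continuum that contains $0$ and has maximal modulus $e^X$. Its logarithmic capacity is at least $e^X/4$, and $p$ is the Green function of its exterior. Writing $p$ through the equilibrium potential gives

$$p\le\log(2e^X)-\log(e^X/4)=\log8\qquad\text{for }x\le X.$$

Unroll the channel, and let $U$ be the component of the oil in $x<X$ that contains $b$. It is a Jordan domain bounded by an arc of the interface and a segment of the line $x=X$. It is disjoint from its periodic translates, so its cross-sections have length $\ell(x)\le2\pi(1-\lambda(x))$.

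We use the Ahlfors–Beurling estimate [20, Theorem IV.6.1]. It states that in such a domain the harmonic measure $\omega$ of the segment, seen from $b$, obeys

$$\omega\le\frac8\pi\exp\Big(-\pi\int_{x_b}^X\frac{dx}{\ell(x)}\Big).$$

The maximum principle gives $p(b)\le\omega\log8$. By convexity, $e^{2p(b)}-1\le64^\omega-1\le63\,\omega$. Also, $\bar x-x_b\le\int_{x_b}^X\lambda\,dx$. Substituting these bounds in (18), we find

$$\Delta\ge\int_{x_b}^X\Big[\frac1{4(1-\lambda)}-\lambda\Big]dx-\frac12\log\frac{504}\pi .$$

The integrand equals $(\lambda-\frac12)^2/(1-\lambda)$, and $\frac12\log(504/\pi)<3$.

**Result 3.** *In a channel, (17) is the unique maximizer over all interfaces, up to translation. In particular, every interface and every oil point $b$ satisfy*

$$e^{2p(b)}-1\le e^{-2(\bar x-x_b)}, \tag{19}$$

*with equality only for Saffman's half-width finger, with $b$ at its marked point. If $x_b<X$, the deficit in (18) satisfies*

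$$\int_{x_b}^X\frac{(\lambda(x)-\frac12)^2}{1-\lambda(x)}\,dx\le\Delta+3. \tag{20}$$

Maximal entropy in a channel thus means least screening. In any growth process with $\bar x=t$, Eq. (19) shows that $p$ at a point that stays in the oil decays at least as fast as $e^{-2t}$. Suppose this slowest rate is attained, so that $\log p(b)=-2t+o(t)$. Then $\Delta=o(t)$ while $X\ge t$. By (20), the mean of $(\lambda-\frac12)^2$ along the pattern tends to zero. This argument is purely geometric and does not use the law of motion of the interface.

*Universal fjord width.* In radial geometry there are no walls, and

$$z=rw+\sum_{k\ge0}u_kw^{-k},\qquad\mathcal A=\pi\Big(r^2-\sum_kk|u_k|^2\Big),$$

with complex $u_k$. Fix $r$ and $N$ points $0<|a_j|<1$, and put $B_j=z(1/\bar a_j)$. We allow any rule for the redundant area:

$$\mathcal A_0=\mathcal A-\Phi(B_1,\dots,B_N),$$

where $\Phi$ is real and continuously differentiable.

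If the interface is a smooth Jordan curve, a small change of any one $u_k$ preserves univalence. At a maximum, therefore,

$$0=\frac{\partial\mathcal A_0}{\partial\bar u_k}=-\pi ku_k-\sum_j\frac{\partial\Phi}{\partial\bar B_j}\,a_j^k,\qquad k\ge0.$$

Summing the series for $z$, we obtain

$$z=rw+u_0+\sum_jA_j\log\Big(1-\frac{a_j}w\Big),\qquad\pi A_j=\frac{\partial\Phi}{\partial\bar B_j},\qquad\sum_jA_j=0. \tag{21}$$

If $\Phi$ is convex, then $\mathcal A_0$ is concave in the $u_k$, and (21) is also sufficient for a global maximum. LG is known to preserve this logarithmic form, keeping every $A_j$ and $B_j$ constant [17,21]. It therefore preserves all the conditions in (21).

**Result 4.** *For any $\Phi$, every smooth maximizer has the form (21). For convex $\Phi$, every univalent map satisfying (21) is a global maximizer. Under LG it remains a maximizer, for the current values of $r$ and $a_j$, as long as the solution exists.*

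As $|a_j|\to1$, the $j$-th logarithm describes a fjord with parallel walls, of width $\pi|A_j|$ and direction $\arg A_j$ [17,21]. Assign to this fjord a sector of angle $\theta_j$, with $\sum_j\theta_j=2\pi$, so that $\Phi=\frac12\sum_j\theta_j|B_j|^2$. Then $\pi A_j=\theta_jB_j/2$. The fjord is radial and has width $\theta_j|B_j|/2$, which is half of the local finger spacing. Result 1 with $n=N\ge3$ supplies univalent examples for all times.

*Comparison with experiment.* Ristroph et al. [22] reported two rules for fjords. The first is that the base width equals $\lambda_c/2$, where the instability wavelength $\lambda_c$ sets the spacing of newborn fingers. Our maximizers have this factor 1/2 in all three geometries, although the spacing itself is an input. The second rule is an opening angle of about $8^\circ$. The principle does not give it: over all shapes the fjords have parallel walls, and within the family (8) the angle tends to zero.

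*Conclusion.* We have solved the maximal entropy principle of [11] over all interfaces. Its maximizers are exact solutions of Laplacian growth whose fjords take half of the space assigned to them. In a channel this turns the selection of the width 1/2 into a sharp and stable inequality. In a wedge it replaces an approximate finger by an exact one, and shows that the earlier opening angle depends on both the trial family and the choice of $a$. We have not shown that real flows must maximize this entropy, and the observed opening angle still requires an additional mechanism.
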